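\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\epsilon}
\newcommand{\kopt}{k_{\mathrm{opt}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tuple}[1]{\langle #1\rangle}
\DeclareMathOperator{\ov}{ov}

\title{A Simple Approximation Scheme for Euclidean Orienteering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rooted orienteering, one is given $n$ points in $\R^d$, a root and a length budget,
and seeks a path from the root that respects the budget and visits the most points.
Gottlieb, Krauthgamer and Rika showed that a $(1-\delta)$-approximation can be computed in time
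$n^{O(1/\delta)}2^{(d/\delta)^{O(d)}}$.
Their algorithm is a sweep that calls a multi-path extension of Arora's approximation scheme.

We give a short proof of the same bound that needs neither the sweep nor Arora's scheme.
The algorithm is deterministic and uses one dynamic program over a shifted quadtree.
The analysis uses one exchange step, the 2-opt move,
and one potential, which counts the unnecessary crossings of a path with a grid.
No outside result is invoked.
\end{abstract}

\section{Introduction}

Orienteering is the budgeted form of the Traveling Salesman Problem (TSP).
In the rooted Euclidean version, the input is a set $P$ of $n$ points in $\R^d$,
a root $s\in P$ and a budget $\B>0$.
A path is feasible if it starts at $s$ and has length at most $\B$.
We write $\kopt$ for the largest number of points on a feasible path.
Since the budget may not be exceeded at all, it is not enough to approximate
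$k$-TSP, the problem of finding a shortest path through $k$ of the points, within a factor $1+\eps$.

Arkin, Mitchell and Narasimhan~\cite{AMN98} obtained a constant-factor approximation in the plane.
Blum et al.~\cite{Blum07} did so in general metrics, by measuring the error of $k$-TSP against the
\emph{excess} of a path, which is its length minus the distance between its ends.
Chen and Har-Peled~\cite{CH08} cut the optimal path into about $1/\delta$ pieces,
and observed that skipping one piece pays for an error of $\delta$ times their total excess.
Combining this with the methods of Arora~\cite{Arora98} and Mitchell~\cite{Mitchell99},
they obtained the first polynomial-time approximation scheme (PTAS) in fixed dimension.
Gottlieb, Krauthgamer and Rika~\cite{GKR22} then reduced the exponent of $n$
from $O(d\sqrt d/\delta)$ to $O(1/\delta)$.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{GKR22}.

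\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $n$ points $P\subset\R^d$, a root $s$, a budget $\B>0$
and $\delta\in(0,1)$, finds in time $n^{O(1/\delta)}2^{(d/\delta)^{O(d)}}$
a path from $s$ of length at most $\B$ that visits at least $(1-\delta)\kopt$ points of $P$.
\end{theorem}

The proof in~\cite{GKR22} has two levels.
The outer one sweeps several paths at once through a sequence of windows,
and bounds the length inside the windows by sorting the edges into three classes by angle.
The inner one solves each window by Arora's scheme, with its portals and patching lemma,
extended to several paths and to a prescribed number of points.

We replace both levels by two lemmas, which are proved in full.
The first is a dynamic program that remembers, in each cell of a tree, the ends of $O(1/\delta)$
subpaths exactly and the ends of the others approximately (Lemma~\ref{lem:dp}).
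The second shows that 2-opt moves leave few subpaths in each cell (Lemma~\ref{lem:tree}).
The errors of both steps are charged directly to grid crossings that a straight piece would not make,
so there is no need to separate the straight parts of the path from the others.
Every path in the argument runs through input points only, so there are no portals.

\subsection{Related Work}

Several of our ingredients are borrowed.
The form of the guarantee in Theorem~\ref{thm:ktsp} and the reduction in Section~\ref{sec:orient}
are due to Chen and Har-Peled~\cite{CH08}.
Choosing a direction that is not nearly orthogonal to any piece, so that backward motion can be charged
to the excess, is an idea of~\cite{GKR22}; Lemma~\ref{lem:coords} is a version of it for $d$ directions.
Integer rounding, shifted dissections, bottom-up patching charged to grid crossings,
and endpoints of logarithmic resolution all come from Arora~\cite{Arora98},
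and our potential is a deterministic form of his charging argument.
The 2-opt move goes back to Croes~\cite{Croes58}.
Keeping one partial solution per rounded state is familiar from knapsack algorithms~\cite{IK75},
and diagonal shifts of a quadtree were used by Chan~\cite{Chan98}.

The closest work in approach is that of Ren and Salavatipour~\cite{RS25}.
They also charge the error of a single hierarchical decomposition to the excess.
Their scheme applies to doubling metrics, and its exponent is polylogarithmic in the aspect ratio.
For a faster Euclidean $k$-TSP scheme with the usual multiplicative guarantee, see~\cite{WZ24}.

\section{Preliminaries}

\paragraph{Notation.}
A \emph{path} is a sequence $\pi=\tuple{p_1,\dots,p_k}$ of distinct points of $P$,
and its length is $\norm\pi=\sum_i\norm{p_{i+1}-p_i}$.
Its \emph{chord} is the segment from $p_1$ to $p_k$, and its \emph{excess} is $\norm\pi-\norm{p_k-p_1}$.
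Its \emph{$\ell_1$-excess} is the same quantity computed in the $\ell_1$-norm.

An \emph{$m$-split path} is a path cut into at most $m$ disjoint subpaths, called \emph{blocks}.
An edge between two consecutive blocks belongs to neither.
For such a path we put
\[
 E(\pi)=\text{total excess of the blocks},\qquad
 D(\pi)=\text{total $\ell_1$-excess of the blocks}.
\]
A \emph{run} of a path in a set $C$ is a maximal subpath whose points all belong to $C$.
We write $f_C$ for the number of runs in $C$ of the path under discussion, and $x^+=\max\{x,0\}$.
Boxes and cubes are axis-parallel, and boxes may be unbounded.

\paragraph{Model.}
We use the real RAM with square roots and the floor function.
Logarithms are to base $2$, and $n\ge2$.

\section{An excess-approximation algorithm for rooted $k$-TSP}

\begin{theorem}\label{thm:ktsp}
Given $n$ points $P\subset\R^d$, a root $s\in P$, positive integers $k\le n$ and $m$, and $\eps\in(0,\frac12]$,
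one can deterministically find in time $n^{O(m)}2^{(md/\eps)^{O(d)}}$ a $k$-point path from $s$
whose length is at most $\norm\pi+\eps E(\pi)$ for every $m$-split $k$-point path $\pi$ from $s$.
\end{theorem}

To see the idea, suppose that each block of $\pi$ is monotone in every coordinate.
Then $\pi$ has at most $m$ runs in any box, and a dynamic program over boxes can afford to remember their ends.
In general a block may return to a box, but only by crossing some hyperplane twice,
and $D(\pi)$ measures these extra crossings.
We therefore remember $m$ runs exactly and the others approximately, and pay for the errors out of $D(\pi)$.
A change of coordinates makes $D(\pi)$ at most a polynomial in $m$ and $d$ times $E(\pi)$.

In Sections~\ref{sec:dp} and~\ref{sec:tree}, lengths are measured in any norm with $\norm x\le\norm x_1$,
and $P$ may be a multiset.
Copies of a point are indistinguishable, and a path, or a family of disjoint paths, uses each copy at most once.

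\subsection{The dynamic program}\label{sec:dp}

A \emph{cell tree} is a binary tree whose nodes, called \emph{cells}, are nonempty subsets of $P$.
The root is $P$, an internal cell is the disjoint union of its two children,
and a leaf consists of all copies of one point.
Let $w(C)$ be the $\ell_\infty$-diameter of the cell $C$.
The \emph{overflow} of a path $\sigma$ in the tree is
\[
 \ov(\sigma)=\sum_{\text{cells }C}(f_C-m)^+\,w(C).
\]

\begin{lemma}\label{lem:dp}
Given a cell tree and positive integers $k,m,R,g$, one can find in time $n^{O(m)}(2g)^{O(dR)}$
a $k$-point path from $s$ whose length is at most $\norm\sigma+\frac{2d}{g}\ov(\sigma)$
for every $k$-point path $\sigma$ from $s$ that has at most $R$ runs in each cell.
(If there is no such $\sigma$, the algorithm may return nothing.)
\end{lemma}

\begin{proof}
Enclose each cell $C$ in a cube of side $w(C)$, cut the cube into $g^d$ equal \emph{tiles},
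and assign each point of $C$ to a tile containing it.
Points in the same tile are at distance at most $d\,w(C)/g$.
A \emph{list} in $C$ is a possibly empty sequence of at most $R$ disjoint nonempty paths in $C$.
Its length is the sum of their lengths, and its \emph{signature} records
\begin{itemize}
\item the number of paths and the total number of points;
\item the first and last point of each of the first $m$ paths;
\item the tiles of the first and last point of each remaining path.
\end{itemize}

\paragraph{Algorithm.}
For each cell, children first, we store at most one list per signature.
In a leaf, every list has length $0$ and its signature is determined by the two numbers,
so we store one list for each feasible pair of numbers.
In an internal cell, we take a stored list from each child, interleave the two lists,
and join some pairs of consecutive paths by an edge from the end of one to the start of the next.
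We do this in all ways, and among the resulting lists of at most $R$ paths we store a shortest one for each signature.
The output is the shortest list stored at the root that is a single $k$-point path from $s$.

\paragraph{Correctness.}
We treat the cells in the same order, modifying $\sigma$ so that its runs in the cell $C$ just treated
form a stored list.
If $C$ is internal, its runs arise from the runs in its children by interleaving and joining.
So, whether or not $C$ is a leaf, some list stored at $C$ has the same signature as the list of runs
and is no longer.
Replace the $i$-th run by the $i$-th path of this list, for every $i$.

The result is again a $k$-point path from $s$.
The runs in cells disjoint from $C$ are unchanged, and so is the number of runs in every cell containing $C$.
In particular, each cell still has its original number $f_C$ of runs when we treat it.
Outside the runs, only the edges entering or leaving the last $(f_C-m)^+$ runs change,
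each by moving one end within a tile.
Thus the length grows by at most $2(f_C-m)^+d\,w(C)/g$.
In the end the whole path is stored at the root, and summing over the cells gives the bound.

\paragraph{Running time.}
There are fewer than $2n$ cells, each with at most $(R+1)(n+1)n^{2m}g^{2dR}$ signatures.
Two lists can be interleaved and joined in at most $16^R$ ways.
\end{proof}

\subsection{Trees with small overflow}\label{sec:tree}

\begin{lemma}\label{lem:tree}
Let $P$ be a multiset in $\Z^d$, let $L\ge2$ be a power of two, and let $t$ be a positive integer.
One can construct $L$ cell trees, in time polynomial in $n$, $d$ and $L$, with the following property.
For every $m$-split path $\pi$ with $D:=D(\pi)<L$, there are a tree among them and a path $\sigma$,
with the same points and the same ends as $\pi$, such that
\[
 \norm\sigma\le\norm\pi+\frac{dD}{t},\qquad
 f_C\le 3dm(2t)^d\ \text{ for every cell }C,\qquad
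 \ov(\sigma)\le 2dD\log L .
\]
\end{lemma}

\begin{proof}
For an integer $a$ and $\lambda\in\{1,2,4,\dots,L\}$, the \emph{grid} $G_\lambda(a)$ is the set of hyperplanes
\[
 \{x:\ x_j=a+\tfrac12+\lambda z\},\qquad 1\le j\le d,\quad z\in\Z .
\]
It avoids $P$ and cuts space into \emph{$\lambda$-cubes}.
It depends only on $a\bmod\lambda$, and for $\lambda<L$ it is the disjoint union of
$G_{2\lambda}(a)$ and $G_{2\lambda}(a+\lambda)$.

\paragraph{Construction.}
For each $a\in\{0,\dots,L-1\}$ we build a tree by cutting $P$ recursively.
While a cell meets two $L$-cubes, cut it by a hyperplane of $G_L(a)$ that separates two of its points.
Call $P$ and the cells obtained so far \emph{top cells}.
Then, for $\lambda=L/2,\dots,2,1$ and, within each $\lambda$, for $j=1,\dots,d$,
cut the current cells by the hyperplanes of $G_\lambda(a)$ orthogonal to the $j$-th axis.
This splits each cell into at most two nonempty parts; a cell that is not split is left as it is.
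The new cells of step $(\lambda,j)$ form a \emph{layer of scale $\lambda$}.
They are cut out of $P$ by disjoint boxes, each a union of $\lambda$-cubes inside one $2\lambda$-cube.
There are $d\log L$ layers.

\paragraph{Surplus crossings.}
The \emph{surplus} of a block at a grid hyperplane is the number of its edges that cross the hyperplane,
minus $1$ if its chord crosses it. This is nonnegative.
Let $X(G)$ be the sum of the surpluses over all blocks and all hyperplanes of the grid $G$.
A segment between integer points $p,q$ crosses exactly $\norm{p-q}_1$ hyperplanes of $G_1:=G_1(0)$,
so $X(G_1)=D$ for the path $\pi$.

For any $m$-split path and any family $\mathcal C$ of disjoint boxes bounded by hyperplanes of $G$, we have
\begin{equation}\label{eq:runs}
 \sum_{C\in\mathcal C}(f_C-m)^+\le X(G).
\end{equation}
Indeed, consider a run of a block in a box $C\in\mathcal C$, other than the last run of that block in $C$.
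The next edge crosses a hyperplane $H$ bounding $C$, and the block must cross $H$ again to return.
Charge the run to this crossing of $H$.
Distinct runs are followed by distinct edges, and the last crossing of $H$ by a block is never charged.
So the number of charges to a block at $H$ is at most its surplus there.
The blocks together have at least $f_C$ runs in $C$, and at most $m$ of these are uncharged.
This proves~\eqref{eq:runs}.

\paragraph{Modifying the path.}
We modify $\pi$ and choose the grids in rounds $\lambda=1,2,4,\dots,L/2$.
In round $\lambda$ the grid $G_\lambda$ is already chosen, and the \emph{potential} is $\lambda X(G_\lambda)$.
Initially it equals $D$.

Divide each $\lambda$-cube into $t^d$ equal subcubes.
Suppose that a block has two edges $(p,q)$ and $(p',q')$ that cross a common hyperplane of $G_\lambda$,
with $p$ and $p'$ in the same subcube.
Then we perform the 2-opt move
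\[
 \tuple{\dots,p,\;q,\dots,p',\;q',\dots}\quad\longrightarrow\quad
 \tuple{\dots,p,\;p',\dots,q,\;q',\dots},
\]
which reverses the stretch from $q$ to $p'$. The block keeps its points and its ends.
Since $\norm{q-q'}\le\norm{q-p}+\norm{p-p'}+\norm{p'-q'}$,
the length grows by at most $2\norm{p-p'}\le2d\lambda/t$.
The new edge $(p,p')$ crosses no hyperplane of $G_\lambda$, and $(q,q')$ crosses exactly those
that were crossed by just one of the two old edges.
Hence $X(G_\lambda)$ drops by at least $2$, and the potential drops by at least $2\lambda$.

When no move is available, we end the round by splitting $G_\lambda$ into its two grids of spacing $2\lambda$
and taking as $G_{2\lambda}$ one with the smaller value of $X$.
Then $2\lambda X(G_{2\lambda})\le\lambda X(G_\lambda)$, so the potential does not increase.

Let $\sigma$ be the final path.
The chosen grids are the grids $G_\lambda(a)$ for one $a\in\{0,\dots,L-1\}$, and we take the tree of this $a$.

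\paragraph{Correctness.}
The potential starts at $D$, never increases and is nonnegative.
Each move costs at most $d/t$ times its drop in potential, so $\norm\sigma\le\norm\pi+dD/t$.

For $\sigma$ we have $X(G_L)\le D/L<1$, and hence $X(G_L)=0$.
Applying~\eqref{eq:runs} to a single box shows that every top cell has $f_C\le m$.
Top cells thus contribute nothing to the overflow.

Now consider a layer of scale $\lambda$ at the end of round $\lambda$.
An edge leaving a $\lambda$-cube starts in one of its $t^d$ subcubes and crosses one of its $2d$ bounding hyperplanes.
As no move is available, each block leaves the cube at most $2dt^d$ times, and so has at most $3dt^d$ runs in it.
A cell of the layer is made of at most $2^d$ such cubes. Together with~\eqref{eq:runs}, this gives
\[
 f_C\le3dm(2t)^d\quad\text{for each $C$ in the layer},\qquad
 \sum_{C\text{ in the layer}}(f_C-m)^+\le X(G_\lambda)\le D/\lambda .
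\]
Both bounds remain true for $\sigma$.
Indeed, $f_C$ is the number of points of the path in $C$ minus the number of its edges inside $C$,
and later moves delete only edges that cross $G_{2\lambda}$, which are not inside $C$.
Since $w(C)\le2\lambda$, each of the $d\log L$ layers contributes at most $2D$ to the overflow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ktsp}}

The algorithm tries all the choices described below and returns the shortest path it finds.
Fix an $m$-split $k$-point path $\pi$ from $s$.

Lemma~\ref{lem:coords} below lists $(m+1)^{d^2}$ matrices,
one of which satisfies $D(A\pi)\le18d^4m^2E(\pi)$.
For each listed $A$, replace $P$ by $AP$ and measure the length of a vector $y$ by $\norm{A^{-1}y}_2$.
This preserves the length of every path, and the new norm is at most $\norm y_1$.
Write $D$ for $D(\pi)$ in the new coordinates, and set $\gamma=\eps/(90d^4m^2)$.
It suffices to find a path of length at most $\norm\pi+5\gamma D$.

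If $D=0$, every block is monotone in each coordinate, so $\pi$ has at most $m$ runs in any box.
Lemma~\ref{lem:dp}, with $R=m$, $g=1$ and any tree obtained by axis-parallel cuts,
then gives a path of length at most $\norm\pi$.

Suppose that $D>0$.
Call the step of a block edge in coordinate $j$ \emph{backward} if its sign is opposite to that of
the $j$-th coordinate of the chord, where a zero chord coordinate counts as positive.
Then $D$ is twice the total size of the backward steps,
so the largest backward step $b$ satisfies $2b\le D\le2dnb$.
We try all the at most $dn^2$ positive coordinate differences of $P$ as values of $b$.

Rescale the points so that $b=dn/\gamma$, whence $2dn\le\gamma D$, and round all coordinates down to integers.
Every edge and every chord changes by a vector of $\ell_1$-norm at most $d$.
Thus the length of any path changes by at most $dn$, and the new value $D'$ of $D(\pi)$ satisfies
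\[
 D'\le D+dn\le2D\le4d^2n^2/\gamma .
\]
Let $L$ be the least power of two exceeding $4d^2n^2/\gamma$, and set
\[
 t=\lceil d/\gamma\rceil,\qquad R=3dm(2t)^d,\qquad g=\lceil 4d^2(\log L)/\gamma\rceil .
\]
Run Lemma~\ref{lem:dp} on each tree of Lemma~\ref{lem:tree},
and map the output back to distinct original points, starting with $s$.
For one of the trees, the resulting path is longer than $\pi$ by at most
\[
 \underbrace{2dn}_{\text{rounding}}
 +\underbrace{\frac{dD'}{t}}_{\text{2-opt moves}}
 +\underbrace{\frac{2d}{g}\cdot2dD'\log L}_{\text{dynamic program}}
 \ \le\ \gamma D+\gamma D'+\gamma D'\ \le\ 5\gamma D .
\]

\paragraph{Running time.}
We make at most $(m+1)^{d^2}(1+dn^2L)$ calls to Lemma~\ref{lem:dp}, where
$L\le(md/\eps)^{O(1)}n^2$, $R\le(md/\eps)^{O(d)}$ and $g\le(md/\eps)^{O(1)}\log n$.
For $x\ge0$ we have $x\log\log n\le x^2+\frac14(\log\log n)^2\le x^2+\log n$,
that is, $(\log n)^x\le n2^{x^2}$.
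Taking $x=O(dR)$ bounds the total time by $n^{O(m)}2^{(md/\eps)^{O(d)}}$. \qed

\subsection{Auxiliary lemma}

It remains to choose the coordinates. In this subsection $\norm\cdot$ is the Euclidean norm.

\begin{lemma}\label{lem:coords}
Consider the matrices $A=(dm+1)I+W$ with $W\in\{0,\dots,m\}^{d\times d}$.
Each of them satisfies $\norm{Ax}_1\ge\norm x$ for all $x$.
For every $m$-split path $\pi$, one of them satisfies $D(A\pi)\le18d^4m^2E(\pi)$.
\end{lemma}

\begin{proof}
Since $\norm{Wx}\le dm\norm x$, we have $\norm{Ax}_1\ge\norm{Ax}\ge\norm x$.
Also, every row $u$ of $A$ has $\norm u\le3dm$.

One-point blocks have no excess and can be ignored.
For any other block, the unit vector $v$ along its chord has a coordinate of absolute value at least $1/d$.
If the other entries of a row $u$ are fixed, at most one of the $m+1$ values of the entry in that position
gives $|\tuple{u,v}|<1/(2d)$.
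There are at most $m$ blocks, so by a union bound each row can be chosen with
$|\tuple{u,v}|\ge1/(2d)$ for all of them.

Fix a row $u$ and a block. Negating $u$ does not affect the excess in its coordinate, so assume $\tuple{u,v}>0$.
Put $c=\tuple{u,v}/\norm u^2\ge1/(18d^3m^2)$.
The vector $v-2cu$ is a reflection of $v$, and hence a unit vector.
Every edge vector $e$ therefore satisfies both $\norm e\ge\tuple{e,v}$ and $\norm e\ge\tuple{e,v-2cu}$, that is,
\[
 \norm e-\tuple{e,v}\ \ge\ c\,\bigl(|\tuple{e,u}|-\tuple{e,u}\bigr).
\]
Sum this over the edges of the block.
The left side becomes the excess of the block.
The right side becomes $c$ times the contribution of the coordinate $\tuple{\cdot,u}$ to its $\ell_1$-excess.
Summing over the $d$ rows and all blocks finishes the proof.
\end{proof}

\section{A PTAS for Orienteering}\label{sec:orient}

We conclude with the reduction of Chen and Har-Peled~\cite{CH08}.

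\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lceil1/\delta\rceil\ge2$.
Run Theorem~\ref{thm:ktsp} with $\eps=1/m$ for each $k=1,\dots,n$,
and return the path with the most points among those of length at most $\B$.
This takes time $n^{O(1/\delta)}2^{(d/\delta)^{O(d)}}$.

Cut an optimal path into at most $m$ blocks of at most $\lceil\kopt/m\rceil$ points each.
Take a block of largest excess, say $\Delta$, and delete its interior points.
The resulting $m$-split path $\pi$ starts at $s$ and satisfies $\norm\pi\le\B-\Delta$ and $E(\pi)\le m\Delta$.
We deleted at most $(\lceil\kopt/m\rceil-2)^+\le\delta\kopt$ points,\footnote{If the root is not a point of $P$,
add it to $P$. The optimal path then has $\kopt+1$ points, and still
$(\lceil(\kopt+1)/m\rceil-2)^+\le\delta\kopt$.}
so $\pi$ has $k\ge(1-\delta)\kopt$ points.
For this $k$, the algorithm finds a path of length at most $\norm\pi+E(\pi)/m\le\B$.
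\end{proof}

\begin{thebibliography}{BCK$^+$07}

\bibitem[AMN98]{AMN98}
E.~M. Arkin, J.~S.~B. Mitchell, and G.~Narasimhan.
Resource-constrained geometric network optimization.
In \emph{Proc. 14th Symposium on Computational Geometry}, pages 307--316, 1998.

\bibitem[Aro98]{Arora98}
S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
\emph{J. ACM}, 45(5):753--782, 1998.

\bibitem[BCK$^+$07]{Blum07}
A.~Blum, S.~Chawla, D.~R. Karger, T.~Lane, A.~Meyerson, and M.~Minkoff.
Approximation algorithms for orienteering and discounted-reward TSP.
\emph{SIAM J. Comput.}, 37(2):653--670, 2007.

\bibitem[CH08]{CH08}
K.~Chen and S.~Har-Peled.
The Euclidean orienteering problem revisited.
\emph{SIAM J. Comput.}, 38(1):385--397, 2008.

\bibitem[Cha98]{Chan98}
T.~M. Chan.
Approximate nearest neighbor queries revisited.
\emph{Discrete Comput. Geom.}, 20(3):359--373, 1998.

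\bibitem[Cro58]{Croes58}
G.~A. Croes.
A method for solving traveling-salesman problems.
\emph{Operations Research}, 6(6):791--812, 1958.

\bibitem[GKR22]{GKR22}
L.-A. Gottlieb, R.~Krauthgamer, and H.~Rika.
Faster algorithms for orienteering and $k$-TSP.
\emph{Theor. Comput. Sci.}, 2022. arXiv:2002.07727.

\bibitem[IK75]{IK75}
O.~H. Ibarra and C.~E. Kim.
Fast approximation algorithms for the knapsack and sum of subset problems.
\emph{J. ACM}, 22(4):463--468, 1975.

\bibitem[Mit99]{Mitchell99}
J.~S.~B. Mitchell.
Guillotine subdivisions approximate polygonal subdivisions:
A simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems.
\emph{SIAM J. Comput.}, 28(4):1298--1309, 1999.

\bibitem[RS25]{RS25}
K.~Ren and M.~R. Salavatipour.
Approximation schemes for orienteering and deadline TSP in doubling metrics.
In \emph{APPROX/RANDOM 2025}, LIPIcs 353, article 1. arXiv:2405.00818.

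\bibitem[vWZ24]{WZ24}
E.~van Wijland and H.~Zhou.
Faster approximation scheme for Euclidean $k$-TSP.
In \emph{SoCG 2024}, LIPIcs 293, article 81. arXiv:2307.08069.

\end{thebibliography}

\end{document}
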